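# Classification of stationary Gaussian particle systems in all dimensions and for all initial configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles start at the points of a point process in $\mathbb R^d$ and are displaced by independent copies of a Gaussian process. We determine all such systems that are stationary in time. For Poisson initial configurations, this solves a problem of Kabluchko and completes the partial results of Molchanov and Stucki. We then remove the Poisson assumption. Unless the motion is a stationary process plus an additive drift, stationarity forces the initial configuration to be a Cox process whose directing measure is exponential along a non-zero subspace. The only hypothesis is that the system is locally finite at each time.

## 1. Setting and previous results

Let $T$ be an abelian group; the main case is $T=\mathbb R^q$. Let $(\xi(t))_{t\in T}$ be an $\mathbb R^d$-valued Gaussian process. It may be degenerate, and no regularity in $t$ is assumed. Write $P_t$ for the law of $\xi(t)$, and put
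$$m(t)=\mathbf E\xi(t),\quad W=\xi-m,\quad \Sigma(s,t)=\mathbf E\,W(s)W(t)^\top,\quad S(t)=\Sigma(t,t).$$

Let $\Pi=\sum_i\delta_{x_i}$ be a point process on $\mathbb R^d$, possibly with multiple points. Let $\xi_i$ be independent copies of $\xi$, independent of $\Pi$. The *system* $(\Pi,\xi)$ is the family of point processes
$$N_{t_1,\dots,t_p}=\sum_i\delta_{(x_i+\xi_i(t_1),\dots,x_i+\xi_i(t_p))}.$$
It is *stationary* if the law of $N_{t_1+h,\dots,t_p+h}$ does not depend on $h\in T$, for all $p$ and $t_1,\dots,t_p$.

**Standing assumption.** $\mathbf P(\Pi\ne0)>0$, and each $N_t$ is almost surely locally finite.

Call a measure *Radon* if it is finite on bounded sets. For Poisson $\Pi$ with intensity $\Lambda$, the assumption says that $\Lambda\neq0$ and that each $\Lambda*P_t$ is Radon.

**Dimension one.** Kabluchko [4] classified the Poisson systems with $d=1$ and $T=\mathbb R^q$, assuming $\int e^{-\varepsilon x^2}\Lambda(dx)<\infty$ for all $\varepsilon>0$. There are three families:

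1. $\xi$ is stationary and $\Lambda$ is arbitrary.
2. $\Lambda\propto dx$, $W$ has stationary increments, and $m-m(0)$ is additive.
3. $\Lambda\propto e^{-\lambda x}dx$ with $\lambda\ne0$, $W$ has stationary increments, and $m+\lambda S/2$ is constant.

He posed the case $d>1$ as an open problem.

**Higher dimensions.** Molchanov and Stucki [9] gave a partial answer. They treated intensities assumed to be exponential measures, mixtures of these, exponential polynomials, or exponential measures on a subspace. They derived the form of $\Lambda$ only under extra hypotheses: that one marginal $P_t$ is a convolution factor of another, or that $\Lambda$ is carried by the diagonal line. The obstacle is that for $d\ge2$ the equation $\Lambda*P_s=\Lambda*P_t$ has solutions that are not mixtures of exponentials [9, Example 3.1]. Recent work [10] still refers to [4, 9] for Gaussian systems, and I know of no later progress on the classification.

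**Non-Poisson configurations.** For Markovian motions satisfying suitable conditions, Liggett [8] showed that invariant point processes are Cox processes. See [1] for drifted Brownian motion. These arguments use the Markov property and long-time dispersion, neither of which is available here. As I recall, the non-Poisson Gaussian problem is also raised at the end of [4].

## 2. New results

Let $V\subset\mathbb R^d$ be a linear subspace and $\lambda\in V$. Let $\pi$ be the orthogonal projection onto $V^\perp$. Let $\rho_{V,\lambda}$ be the measure $e^{-\langle\lambda,y\rangle}dy$ on $V$, understood as a unit mass if $V=\{0\}$. We identify $\mathbb R^d$ with $V\times V^\perp$.

**Definition.** The process $\xi$ has *type* $(V,\lambda)$ if:

- **(A)** the joint law of $\pi W(h)$ and $(W(t+h)-W(h))_{t\in T}$ does not depend on $h$;
- **(B)** for each $t$, the vector $m(t+h)-m(h)+(\Sigma(t+h,h)-S(h))\lambda$ does not depend on $h$.

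For such a process, put
$$\kappa(t)=\big\langle\lambda,\;m(t)-m(0)+\tfrac12(S(t)-S(0))\lambda\big\rangle,$$
$$a(t)=\pi\big(m(t)-m(0)+(S(t)-S(0))\lambda\big).$$
Both functions are additive (Lemma 8). For a measure $\nu$ on $V^\perp$ or on $\mathbb R^d$, put
$$\theta_t\nu=e^{\kappa(t)}\,\nu*\delta_{a(t)}.$$

**Theorem 1 (Poisson systems).** *Let $\Pi$ be Poisson with intensity $\Lambda$. The system $(\Pi,\xi)$ is stationary if and only if there are a subspace $V$, a vector $\lambda\in V$ and a Radon measure $\nu$ on $V^\perp$ such that*
$$\xi\text{ has type }(V,\lambda),\qquad \Lambda=\rho_{V,\lambda}\otimes\nu,\qquad \theta_t\nu=\nu\ \text{ for all }t.$$
*If $T=\mathbb R^q$, then $(V,\lambda)$ can be chosen with $\kappa\equiv0$ and $a\equiv0$, so that the last condition places no restriction on $\nu$.*

This solves the multidimensional problem. For $d=1$ it also removes the growth condition of [4].

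**Theorem 2 (arbitrary initial configurations).** *The system $(\Pi,\xi)$ is stationary if and only if at least one of the following holds.*

- **(I)** *$W$ is stationary, $a=m-m(0)$ is additive, and the law of $\Pi$ is invariant under translation by every $a(t)$.*
- **(II)** *For some $V\neq\{0\}$ and $\lambda\in V$, the process $\xi$ has type $(V,\lambda)$ and $\Pi$ is a Cox process directed by $\rho_{V,\lambda}\otimes\nu$. Here $\nu$ is a random Radon measure on $V^\perp$ with $\theta_t\nu\overset d=\nu$ for all $t$.*

No moments of $\Pi$ are assumed. To my knowledge, Theorem 2 is new even for $d=1$.

Condition (A) says that $W$ has stationary increments and that $\pi W$ is stationary jointly with them. Condition (B) can be solved explicitly.

Let $T=\mathbb R^q$, and let $W$ be mean-square continuous with stationary increments. The classical spectral representation [11] gives
$$K(s,t):=\mathbf E\,(W(s)-W(0))(W(t)-W(0))^\top=\int(e^{i\langle s,\omega\rangle}-1)(e^{-i\langle t,\omega\rangle}-1)\,F(d\omega)+Q(s,t).$$
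Here $F$ is a measure on $\mathbb R^q\setminus\{0\}$ with positive semidefinite Hermitian matrix values, $F(-B)=\overline{F(B)}$, and $\int(1\wedge|\omega|^2)\operatorname{tr}F(d\omega)<\infty$. The bilinear term is $Q(s,t)=\mathbf E(Zs)(Zt)^\top$ for a centred Gaussian $d\times q$ matrix $Z$. Define the real matrix
$$\Psi(t)=\int\big(e^{i\langle t,\omega\rangle}-1-i\langle t,\omega\rangle\mathbf 1_{|\omega|\le1}\big)F(d\omega)-\tfrac12Q(t,t).$$

**Theorem 3 (all admissible drifts).** *Let $T=\mathbb R^q$, let $W$ be mean-square continuous and satisfy (A), and let $\lambda\in V$. There is a function $m$ for which $W+m$ has type $(V,\lambda)$ if and only if*
$$Q(s,t)\lambda=Q(t,s)\lambda\quad\text{for all }s,t.\tag{1}$$
*This is automatic if $q=1$ or $d=1$. When (1) holds, these functions are exactly*
$$m(t)=c+b(t)+(I-\pi)\big(\Psi(t)-\Sigma(t,0)\big)\lambda-\pi S(t)\lambda,$$
*with $c\in\mathbb R^d$ and $b:\mathbb R^q\to\mathbb R^d$ additive. Moreover, $a=\pi b$ and $\kappa=\langle\lambda,b\rangle$.*

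**Corollary 4.** *Suppose that $(\Pi,\xi)$ is stationary.*

1. *If no process $\langle w,W\rangle$ with $w\ne0$ is stationary, then $\Pi$ is a Cox process directed by $Me^{-\langle\lambda,x\rangle}dx$, for a random variable $M\ge0$ and a deterministic $\lambda$.*
2. *If $d=1$ and (I) fails, then $\Pi$ has the same form, and $(e^{-\lambda x}dx,\xi)$ belongs to Kabluchko's second or third family.*

**Method.** We do not try to solve $\Lambda*P_s=\Lambda*P_t$ directly. Weighting a particle by the exponential of one of its increments translates its position. The multi-time distributions therefore show that $\Lambda$ is an eigenmeasure of certain translations. Modulo these directions the covariance of $P_t$ is constant, and the Gaussian factor can be cancelled. For general $\Pi$, we apply this argument in every dimension $dk$ to suitably damped factorial moment measures.

Exponential tilting was used for exponential intensities in [5, Proposition 6] and in [4, 9]. Lemma 12 is a variant of the classical principle that invariance of conditional intensities implies the Cox property (Kallenberg [6]).

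## 3. Gaussian convolutions

For a jointly Gaussian pair $(X,Y)\in\mathbb R^n\times\mathbb R$ and Borel $f\ge0$, we have the standard tilting identity
$$\mathbf E[e^Yf(X)]=e^{\mathbf EY+\frac12\operatorname{Var}Y}\,\mathbf Ef\big(X+\operatorname{Cov}(X,Y)\big).\tag{2}$$

**Lemma 5 (cancellation).** *Let $\gamma$ be a Gaussian law on $\mathbb R^n$ and let $\alpha,\beta$ be measures. If $\alpha*\gamma=\beta*\gamma$ is Radon, then $\alpha=\beta$ and this measure is Radon.*

*Proof.* Choose a ball $C$ with $\gamma(C)\ge1/2$. Then $\alpha(B)\le2(\alpha*\gamma)(B+C)$ for every ball $B$. So $\alpha$ is Radon, and likewise $\beta$.

After a translation and a linear change of variables, $\gamma$ is standard Gaussian on $\mathbb R^r\times\{0\}$. The case $r=0$ is trivial. Otherwise, fix a bounded Borel set $B\subset\mathbb R^{n-r}$. The measure $(\alpha*\gamma)(\,\cdot\times B)$ has density $(2\pi)^{-r/2}e^{-|z|^2/2}G(z)$, where
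$$G(z)=\int e^{\langle z,x\rangle}e^{-|x|^2/2}\,\alpha(dx\times B).$$
The function $G$ is convex and finite almost everywhere. Hence it is finite everywhere and continuous, and so it is determined by $\alpha*\gamma$. Uniqueness of Laplace transforms gives $\alpha(\,\cdot\times B)=\beta(\,\cdot\times B)$. ∎

This is the argument used in [4] for $n=1$, with convexity replacing the growth condition.

Call a measure $\mu$ *$(V,\lambda)$-exponential* if $\mu*\delta_v=e^{\langle\lambda,v\rangle}\mu$ for all $v\in V$. By Lemma 5, when $\alpha*\gamma$ is Radon, it is $(V,\lambda)$-exponential if and only if $\alpha$ is.

**Lemma 6.** *Let $\mu\neq0$ be Radon on $\mathbb R^n$. Then*
$$H(\mu)=\{v:\ \mu*\delta_v=c\mu\text{ for some }c>0\}$$
*is a closed subgroup. If it contains a subspace $V$, then $\mu$ is $(V,\lambda)$-exponential for a unique $\lambda\in V$. The $(V,\lambda)$-exponential Radon measures are exactly the measures $\rho_{V,\lambda}\otimes\nu$ with $\nu$ Radon on $V^\perp$.*

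*Proof.* The group property is clear. Choose $0\le f\in C_c(\mathbb R^n)$ with $\int f\,d\mu=1$. The constant belonging to $v\in H(\mu)$ is $c(v)=\int f(x+v)\mu(dx)$, and this expression is continuous on $\mathbb R^n$.

If $v_j\in H(\mu)$ and $v_j\to v$, vague convergence gives $\mu*\delta_v=c(v)\mu$. Here $c(v)>0$ because $\mu\ne0$. So $H(\mu)$ is closed.

On $V$, the function $\log c$ is continuous and additive, hence linear. Finally, $\mu$ is $(V,\lambda)$-exponential exactly when $e^{\langle\lambda,x\rangle}\mu(dx)$ is invariant under translations by $V$. The product form follows from uniqueness of Haar measure on $V$. ∎

For a measure $\alpha$ on $\mathbb R^n$ and an $\mathbb R^n$-valued process $\eta$, let $[\alpha,\eta]$ denote the family of measures
$$\int\mathbf P\{(x+\eta(t_0),\dots,x+\eta(t_p))\in\cdot\,\}\,\alpha(dx),\qquad p\ge0,\ t_j\in T.$$
By taking marginals, two such families agree as soon as they agree for all tuples with $t_0=0$.

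**Proposition 7 (comparison).** *Let $\eta,\eta'$ be $\mathbb R^n$-valued Gaussian processes and let $\alpha,\alpha'$ be measures. Suppose that $\mu=\alpha*\operatorname{Law}(\eta(0))$ is non-zero and Radon. For a finite family $u=(t_j,u_j)_{j=1}^p$ in $T\times\mathbb R^n$, put*
$$Y_u=\sum_j\langle u_j,\eta(t_j)-\eta(0)\rangle,\qquad C_u=\operatorname{Cov}(\eta(0),Y_u).$$
*Define $\mu',Y'_u,C'_u$ in the same way. Then $[\alpha,\eta]=[\alpha',\eta']$ if and only if $\mu=\mu'$ and, for every $u$,*
$$\operatorname{Var}Y_u=\operatorname{Var}Y'_u,\qquad \mu*\delta_{C'_u-C_u}=e^{\mathbf EY_u-\mathbf EY'_u}\mu.\tag{3}$$

*Proof.* For a bounded Borel set $B$, consider the finite measure
$$\int\mathbf P\big\{x+\eta(0)\in B,\ (\eta(t_j)-\eta(0))_{j=1}^p\in\cdot\,\big\}\,\alpha(dx).$$
These measures determine $[\alpha,\eta]$ and are determined by it. By (2), the Laplace transform of the displayed measure at $(u_1,\dots,u_p)$ is
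$$e^{\mathbf EY_u+\frac12\operatorname{Var}Y_u}\,(\mu*\delta_{C_u})(B)<\infty.$$
Hence the two families agree if and only if $\mu=\mu'$ and
$$\mu*\delta_{C'_u-C_u}=\exp\big\{\mathbf EY_u-\mathbf EY'_u+\tfrac12(\operatorname{Var}Y_u-\operatorname{Var}Y'_u)\big\}\,\mu\tag{4}$$
for every $u$.

Clearly (3) implies (4). Conversely, compose (4) for the vectors $(u_j)$ with (4) for $(-u_j)$. The translations and the means cancel, leaving $\mu=e^{\operatorname{Var}Y_u-\operatorname{Var}Y'_u}\mu$. So the variances agree, and (3) follows. ∎

## 4. Poisson systems

For a function $f$ on $T$, write
$$\Delta f(t,h)=f(t+h)-f(t)-f(h)+f(0).$$
Thus $\Delta f=0$ exactly when $f-f(0)$ is additive. Define
$$R(t,h)=\mathbf E\,(W(t+h)-W(h))W(h)^\top=\Sigma(t+h,h)-S(h),$$
$$D(t,h)=R(t,h)-R(t,0),\qquad L=\operatorname{span}\{D(t,h)^\top u:\ t,h\in T,\ u\in\mathbb R^d\}.$$
We say that $W$ has *stationary increments* if the law of the whole process $W(\cdot+h)-W(h)$ does not depend on $h$.

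**Lemma 8.** *The process $\xi$ has type $(V,\lambda)$ if and only if*
$$W\text{ has stationary increments},\qquad L\subset V,\qquad \Delta m=-D\lambda.\tag{5}$$
*In that case $\pi S(t)\pi$ is constant, and $a$ and $\kappa$ are additive.*

*Proof.* Condition (B) is the identity $\Delta m=-D\lambda$. Since $W$ is centred Gaussian, (A) says that $W$ has stationary increments, $D\pi=0$, and $\pi S\pi$ is constant. Also, $D\pi=0$ is equivalent to $L\subset V$. For the equivalence, it remains to show that (5) makes $\pi S\pi$ constant.

Stationarity of increments gives
$$S(t+h)=S(h)+R(t,h)+R(t,h)^\top+\operatorname{Cov}(W(t)-W(0)).$$
Subtracting the same identity at $h=0$, we get
$$\Delta S=D+D^\top.\tag{6}$$
For $w\in V^\perp$, the non-negative function $s(t)=\langle w,S(t)w\rangle$ therefore satisfies $\Delta s=0$. So
$$0\le s(nt)=s(0)+n\,(s(t)-s(0))\quad\text{for all }n\in\mathbb Z,$$
which forces $s(t)=s(0)$. By polarisation, $\pi S\pi$ is constant.

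Finally, (5) and (6) give $\Delta a=\pi D^\top\lambda=0$ and $\Delta\kappa=\frac12\langle\lambda,(D^\top-D)\lambda\rangle=0$. ∎

Write $\xi^h=\xi(\cdot+h)$. For $\eta=\xi$ and $\eta'=\xi^h$, the quantities in (3) are
$$C'_u-C_u=\sum_jD(t_j,h)^\top u_j,\qquad \mathbf EY_u-\mathbf EY'_u=-\sum_j\langle u_j,\Delta m(t_j,h)\rangle.\tag{7}$$

**Lemma 9 (forced exponential directions).** *Let $\Xi=(\xi_1,\dots,\xi_k)$ consist of $k$ independent copies of $\xi$. Let $\alpha_h$, $h\in T$, be measures on $(\mathbb R^d)^k$ such that $\mu=\alpha_0*P_0^{\otimes k}$ is non-zero and Radon, and*
$$[\alpha_h,\Xi^h]=[\alpha_0,\Xi]\quad\text{for all }h.$$
*Then $\xi$ has type $(L,\lambda_0)$ for a unique $\lambda_0\in L$, and $\alpha_0$ is $(L^k,(\lambda_0,\dots,\lambda_0))$-exponential.*

*Proof.* Let $\iota_l$ embed $\mathbb R^d$ as the $l$-th factor. Apply Proposition 7 with vectors $u_j$ in that factor. The equality of variances shows that $W$ has stationary increments. By (7), for all $t,h\in T$ and $u\in\mathbb R^d$,
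$$\mu*\delta_{\iota_lD(t,h)^\top u}=e^{-\langle u,\Delta m(t,h)\rangle}\mu.$$
Hence the group $H(\mu)$ contains $L^k$. By Lemma 6, $\mu$ is $(L^k,(\lambda_1,\dots,\lambda_k))$-exponential for some $\lambda_l\in L$. The displayed identity then gives $D\lambda_l=-\Delta m$ for each $l$.

This equation has at most one solution in $L$, since the difference of two solutions is orthogonal to $L$. So all $\lambda_l$ equal one vector $\lambda_0$, which depends only on $\xi$. Lemma 8 gives the type, and Lemma 5 transfers the exponential property from $\mu$ to $\alpha_0$. ∎

**Lemma 10 (time shifts).** *Let $\xi$ have type $(V,\lambda)$. Let $\Lambda$ be $(V,\lambda)$-exponential, with $\Lambda*P_h$ Radon. Then*
$$[\Lambda,\xi^h]=[\theta_h\Lambda,\xi].$$

*Proof.* We may assume $\Lambda\ne0$. Since $\lambda\in V$, we have $\Lambda*\delta_x=e^{\langle\lambda,x\rangle}\Lambda*\delta_{\pi x}$ for every $x\in\mathbb R^d$. Put $x=\xi(t)$, take expectations and use (2):
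$$\Lambda*P_t=e^{\langle\lambda,m(t)+\frac12S(t)\lambda\rangle}\,\Lambda*\mathcal N\big(\pi(m(t)+S(t)\lambda),\ \pi S(t)\pi\big).$$
The covariance on the right is constant by Lemma 8. Comparing $t=h$ with $t=0$ gives
$$\mu:=\Lambda*P_h=(\theta_h\Lambda)*P_0.$$

The measure $\mu$ is $(V,\lambda)$-exponential. We check (3) for $\eta=\xi$ and $\eta'=\xi^h$. The variances agree because $W$ has stationary increments. By (5) and (7), the vector $v=C'_u-C_u$ lies in $V$, and $\langle\lambda,v\rangle=\mathbf EY_u-\mathbf EY'_u$. Proposition 7 completes the proof. ∎

**Proof of Theorem 1.** By the marking and mapping theorems, the processes $N_{t_0,\dots,t_p}$ are Poisson, with intensities given by $[\Lambda,\xi]$. Stationarity therefore means that $[\Lambda,\xi^h]=[\Lambda,\xi]$ for all $h$. Since $a(h)\in V^\perp$, we have
$$\theta_h(\rho_{V,\lambda}\otimes\nu)=\rho_{V,\lambda}\otimes\theta_h\nu.$$
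Sufficiency follows from Lemma 10.

Conversely, assume stationarity. Apply Lemma 9 with $k=1$ and $\alpha_h=\Lambda$. It shows that $\xi$ has type $(L,\lambda_0)$ and that $\Lambda$ is $(L,\lambda_0)$-exponential.

Let $V$ be the largest subspace contained in $H(\Lambda)$. By Lemma 6, $\Lambda=\rho_{V,\lambda}\otimes\nu$ for some $\lambda\in V$. We have $L\subset V$ and $\lambda-\lambda_0\perp L$. Thus $D\lambda=D\lambda_0$, and $\xi$ has type $(V,\lambda)$ by Lemma 8.

Lemma 10 and stationarity give
$$(\theta_t\Lambda)*P_0=\Lambda*P_t=\Lambda*P_0.$$
By Lemma 5, $\theta_t\Lambda=\Lambda$, that is, $\theta_t\nu=\nu$. In particular, $a(t)\in H(\Lambda)$ for every $t$.

Now let $T=\mathbb R^q$. For rational $r$, additivity gives $ra(t)=a(rt)\in H(\Lambda)$. Since $H(\Lambda)$ is closed, it contains $\mathbb Ra(t)$. Hence $a(t)\in V\cap V^\perp=\{0\}$. Then $e^{\kappa(t)}\Lambda=\Lambda$, so $\kappa(t)=0$. ∎

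## 5. Arbitrary initial configurations

Let $\mathcal F$ be the set of continuous compactly supported functions $f:\mathbb R^d\to[0,1]$. We use three standard facts [7, Chapters 12 and 16].

- The law of a point process is determined by the functional $G_\Pi(f)=\mathbf E\prod_i(1-f(x_i))$, $f\in\mathcal F$.
- A Cox process directed by $\Lambda$ has $G_\Pi(f)=\mathbf Ee^{-\Lambda(f)}$, and its law determines the law of $\Lambda$.
- A sequence of random Radon measures $\nu_n$ has a subsequence converging in distribution, for the vague topology, if $(\nu_n(B))_n$ is tight for every compact $B$.

### 5.1 Damped factorial moment measures

Let $\gamma$ be a Gaussian law. Put $z_i=x_i+X_i$, where the $X_i$ are independent with law $\gamma$ and independent of $\Pi$. Assume that the *$\gamma$-displacement* $N=\sum_i\delta_{z_i}$ is almost surely locally finite.

There is a continuous function $\phi>0$ such that
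$$\sum_i\phi(z_i)<\infty\quad\text{a.s.}\tag{8}$$
Indeed, choose $c_j\ge1$ with $\mathbf P(N\{|z|\le j\}>c_j)\le2^{-j}$. By the Borel–Cantelli lemma, $\phi(z)=\sum_{j\ge1}2^{-j}c_j^{-1}(1-|z|/j)^+$ works.

Fix any such $\phi$. For $n\ge1$, put
$$g_n=e^{-n\phi},\qquad r_n(x)=1-\int g_n(x+y)\,\gamma(dy).$$
The functions $r_n$ are continuous, strictly positive, and increase to $1$. By Dini's theorem, the convergence is locally uniform.

For $k\ge1$, define measures on $(\mathbb R^d)^k$ by
$$J_{n,k}=\mathbf E\sum_{i_1,\dots,i_k}^{\ne}\delta_{(x_{i_1},\dots,x_{i_k})}\prod_{i\notin\{i_1,\dots,i_k\}}(1-r_n(x_i)),$$
where the sum is over ordered tuples of distinct indices. Conditioning on $\Pi$ shows that
$$J_{n,k}*\gamma^{\otimes k}=\mathbf E\sum_{i_1,\dots,i_k}^{\ne}\delta_{(z_{i_1},\dots,z_{i_k})}\prod_{i\notin\{i_1,\dots,i_k\}}g_n(z_i).\tag{9}$$

The measure (9) is Radon. Indeed, on a compact set $B$ we have $g_n\le\beta$ for some $\beta<1$, so the mass of $B^k$ is at most $\sup_{l\ge k}l^k\beta^{l-k}<\infty$. By (8), the products in (9) are almost surely positive. Hence $J_{n,1}\neq0$ whenever $\mathbf P(\Pi\ne0)>0$.

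Let $\Pi_n$ be the independent thinning of $\Pi$ that retains $x_i$ with probability $r_n(x_i)$. It can be realised by first sampling the $z_i$ and then retaining $x_i$ with probability $1-g_n(z_i)\le n\phi(z_i)$. By (8), $\Pi_n$ is therefore almost surely finite.

Summing over the possible sets of retained indices gives, for measurable $\Phi\ge0$ and $k\ge1$,
$$\mathbf E\big[\Phi(\Pi_n);\ \Pi_n(\mathbb R^d)=k\big]=\frac1{k!}\int\Phi\Big(\sum_{l=1}^k\delta_{x_l}\Big)\prod_{l=1}^kr_n(x_l)\,J_{n,k}(dx).\tag{10}$$
In other words, $r_n^{\otimes k}J_{n,k}$ are the Janossy measures of $\Pi_n$ (see [2]). Finally, bounded convergence gives
$$G_{\Pi_n}(f)=G_\Pi(r_nf)\to G_\Pi(f),\qquad f\in\mathcal F.\tag{11}$$

**Lemma 11.** *If the $\gamma$-displacements of two point processes are locally finite and have the same law, then the two point processes have the same law.*

*Proof.* The same $\phi$ works for both. The right side of (9) depends only on the law of the displacement. By Lemma 5, the two processes have the same measures $J_{n,k}$. By (10), their thinnings $\Pi_n$ have the same law; the probability of the empty configuration is obtained by subtraction. Now use (11). ∎

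**Lemma 12.** *Let $V\ne\{0\}$ and $\lambda\in V$. Suppose that every $J_{n,k}$ is $(V^k,(\lambda,\dots,\lambda))$-exponential. Then $\Pi$ is a Cox process directed by $\rho_{V,\lambda}\otimes\nu$, for some random Radon measure $\nu$ on $V^\perp$.*

*Proof.* Write $\rho=\rho_{V,\lambda}$ and $x=(y,w)\in V\times V^\perp$. By Lemmas 5 and 6, $J_{n,k}=\rho^{\otimes k}\otimes j_{n,k}$ for a Radon measure $j_{n,k}$ on $(V^\perp)^k$. For $f\in\mathcal F$, put
$$A_n(w)=\int r_n(y,w)\rho(dy),\quad f_n(w)=\int(fr_n)(y,w)\rho(dy),\quad \bar f(w)=\int f(y,w)\rho(dy).$$

We have $A_n>0$, and (10) with $\Phi=1$ gives $\int\prod_lA_n(w_l)\,j_{n,k}(dw)\le k!$. So almost surely $A_n(w)<\infty$ at every point $(y,w)$ of $\Pi_n$. Counting points with multiplicity, define the finite random measure
$$\nu_n=\sum_{(y,w)\in\Pi_n}A_n(w)^{-1}\delta_w.$$

We claim that
$$G_{\Pi_n}(f)=\mathbf E\prod_{(y,w)\in\Pi_n}\Big(1-\frac{f_n(w)}{A_n(w)}\Big).\tag{12}$$
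Indeed, by (10), configurations with $k\geq 1$ points contribute
$$\frac1{k!}\int\prod_l\big(A_n(w_l)-f_n(w_l)\big)\,j_{n,k}(dw)$$
to each side. The empty configuration also contributes equally to both.

Since $V\neq\{0\}$, the measure $\rho$ has infinite mass. As $r_n\to1$ locally uniformly, $A_n\to\infty$ uniformly on the compact support of $\bar f$. Also,
$$\Big(\inf_{\operatorname{supp}f}r_n\Big)\bar f\le f_n\le\bar f.$$
Hence there are deterministic $\varepsilon_n\to0$ such that, for large $n$, the product in (12) lies between $e^{-(1+\varepsilon_n)\nu_n(\bar f)}$ and $e^{-(1-\varepsilon_n)\nu_n(\bar f)}$. We have $\sup_{s\ge0}|e^{-(1\pm\varepsilon)s}-e^{-s}|\to0$ as $\varepsilon\to0$. So (11) and (12) yield
$$\mathbf Ee^{-\nu_n(\bar f)}\to G_\Pi(f),\qquad f\in\mathcal F.\tag{13}$$

Given a compact set $B\subset V^\perp$, choose $f\in\mathcal F$ with $\bar f\ge1$ on $B$. For $0<\varepsilon<1$, (13) applied to $\varepsilon f$ gives
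$$(1-e^{-1})\limsup_n\mathbf P\big(\nu_n(B)>1/\varepsilon\big)\le1-G_\Pi(\varepsilon f).$$
The right side tends to $0$ with $\varepsilon$, because $\Pi$ is locally finite. Thus $(\nu_n(B))_n$ is tight, and a subsequence of $(\nu_n)$ converges in distribution to a random Radon measure $\nu$.

Each $\bar f$ is continuous with compact support. So (13) gives
$$G_\Pi(f)=\mathbf Ee^{-\nu(\bar f)}=\mathbf Ee^{-(\rho\otimes\nu)(f)}$$
for all $f\in\mathcal F$. ∎

### 5.2 Proof of Theorem 2

*Step 1: stationarity forces one of two structures.* Assume that the system is stationary. Choose $\phi$ satisfying (8) for $N_0$. Since $N_h\overset d=N_0$, the same $\phi$ works for every $N_h$. Let $J^h_{n,k}$ be the measures of Section 5.1 for $\gamma=P_h$.

Fix $t_0=0,t_1,\dots,t_p$, and put $\zeta_i=(x_i+\xi_i(t_j+h))_{j=0}^p$. The measure
$$\mathbf E\sum_{i_1,\dots,i_k}^{\ne}\delta_{(\zeta_{i_1},\dots,\zeta_{i_k})}\prod_{i\notin\{i_1,\dots,i_k\}}g_n(x_i+\xi_i(h))$$
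is determined by the law of $N_{t_0+h,\dots,t_p+h}$. So it does not depend on $h$.

Given $\Pi$, the $k$ selected motions are independent of each other and of the product. Up to the order of coordinates, this measure is therefore the member of $[J^h_{n,k},\Xi^h]$ with times $t_0,\dots,t_p$, where $\Xi=(\xi_1,\dots,\xi_k)$. Thus
$$[J^h_{n,k},\Xi^h]=[J^0_{n,k},\Xi]\quad\text{for all }h,n,k.$$

The measures $J^0_{n,k}*P_0^{\otimes k}$ are Radon, and $J^0_{1,1}\ne0$. By Lemma 9, $\xi$ has type $(L,\lambda_0)$, and every $J^0_{n,k}$ is $(L^k,(\lambda_0,\dots,\lambda_0))$-exponential. (For zero measures this is trivial.) There are two cases.

- **(i)** If $L=\{0\}$, then (A) and (B) say that $W$ is stationary and $a=m-m(0)$ is additive.
- **(ii)** If $L\ne\{0\}$, put $(V,\lambda)=(L,\lambda_0)$. Then $\xi$ has type $(V,\lambda)$, and by Lemma 12, $\Pi$ is a Cox process directed by $\Lambda=\rho_{V,\lambda}\otimes\nu$.

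*Step 2: stationarity within these structures.* Now assume only the conclusion of (i), or the conclusion of (ii) for some pair $(V,\lambda)$. For each $h$, we find a point process $\Pi^{(h)}$ such that the systems $(\Pi,\xi^h)$ and $(\Pi^{(h)},\xi)$ have the same finite-dimensional laws.

In case (i), we have $\xi^h\overset d=\xi+a(h)$. So we take $\Pi^{(h)}$ to be $\Pi$ translated by $a(h)$.

In case (ii), we take $\Pi^{(h)}$ to be a Cox process directed by $\theta_h\Lambda=\rho_{V,\lambda}\otimes\theta_h\nu$. Given $\Lambda$, both systems are Poisson. Local finiteness of $N_h$ implies that $\Lambda*P_h$ is almost surely Radon. By Lemma 10, the two systems have the same intensities given $\Lambda$.

In both cases, $(\Pi,\xi)$ is stationary if $\Pi^{(h)}\overset d=\Pi$ for all $h$. Conversely, stationarity implies that the $P_0$-displacements of $\Pi^{(h)}$ and $\Pi$ have the same law. Lemma 11 then gives $\Pi^{(h)}\overset d=\Pi$.

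In case (i), this equality in law is the translation invariance in (I). In case (ii), it is equivalent to $\theta_h\nu\overset d=\nu$. Together with Step 1, this proves both directions. ∎

**Proof of Corollary 4.** In both parts, (II) holds with $V=\mathbb R^d$. In part 1 this is because (A) makes $\pi W$ stationary. So $\nu$ is a finite random number $M$, with $\mathbf P(M>0)>0$ and $e^{\kappa(t)}M\overset d=M$. A non-zero finite measure on $(0,\infty)$ cannot be invariant under a non-trivial dilation, so $\kappa\equiv0$.

Let $d=1$. By (A), $W$ has stationary increments. If $\lambda\ne0$, then $\kappa\equiv0$ says that $m+\lambda S/2$ is constant. If $\lambda=0$, then (B) says that $m-m(0)$ is additive. ∎

## 6. Proof of Theorem 3

Write $W(h)=(W(h)-W(0))+W(0)$ in the definition of $R(t,h)$. Stationarity of increments gives
$$R(t,h)=-K(t,-h)+\Sigma(t+h,0)-\Sigma(h,0).$$
Therefore
$$D(t,h)=-K(t,-h)+\Delta[\Sigma(\cdot,0)](t,h).$$

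Since $\Delta e^{i\langle\cdot,\omega\rangle}(t,h)=(e^{i\langle t,\omega\rangle}-1)(e^{i\langle h,\omega\rangle}-1)$, the spectral representation gives
$$K(t,-h)-\Delta\Psi(t,h)=\tfrac12\big(Q(h,t)-Q(t,h)\big).$$
Put $m_0(t)=(\Psi(t)-\Sigma(t,0))\lambda$. Condition (B), that is $\Delta m=-D\lambda$, becomes
$$\Delta(m-m_0)(t,h)=\tfrac12\big(Q(h,t)-Q(t,h)\big)\lambda.$$
The left side is symmetric in $(t,h)$ and the right side is antisymmetric. So (B) holds if and only if both sides vanish. This means that (1) holds and that $m-m_0$ is a constant plus an additive function.

Assume (1). By Lemma 8 applied to $W+m_0$, the function $\pi(m_0+S\lambda)$ is a constant plus an additive function. We may therefore replace $m_0$ by
$$m_1=m_0-\pi(m_0+S\lambda)=(I-\pi)m_0-\pi S\lambda.$$
This gives the stated formula $m=c+b+m_1$. Since $\pi(m_1+S\lambda)=0$, we get $a=\pi b$.

The scalar measure $\lambda^\top F\lambda$ is real and symmetric, so $\langle\lambda,\Psi(t)\lambda\rangle=-\frac12\langle\lambda,K(t,t)\lambda\rangle$. Using $K(t,t)=S(t)-\Sigma(t,0)-\Sigma(0,t)+S(0)$, we obtain
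$$\langle\lambda,m_1(t)\rangle=\langle\lambda,m_0(t)\rangle=-\tfrac12\langle\lambda,(S(t)+S(0))\lambda\rangle.$$
Hence $\kappa=\langle\lambda,b\rangle$. ∎

## 7. Examples

Below, $B$ is a standard two-sided Brownian motion.

**1. The variogram does not suffice.** In the arXiv version of [9], Theorem 4.4 requires of $W$ only that $\operatorname{Cov}(W(t)-W(s))$ depend on $t-s$. For $d\ge2$, this must be strengthened to stationarity of increments, as in (A).

To see this, take $W(t)=(B(t),\operatorname{sgn}(t)B(-t))$. Direct calculation gives $\operatorname{Cov}(W(t)-W(s))=|t-s|I$. With $m=0$ and Lebesgue intensity, all one-time and two-time laws of the Poisson system are therefore shift invariant.

However, $W(1)-W(0)=(B(1),B(-1))$ determines $W(0)-W(-1)=(-B(-1),B(1))$, while it is independent of $W(2)-W(1)$. So $W$ does not have stationary increments. By Theorem 2, it drives no stationary system, whatever the drift and the initial configuration.

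**2. Condition (1) can fail.** Let $q=d\ge2$ and $W(t)=Xt$, with $X$ a standard normal variable. Then $W$ has stationary increments and $Q(s,t)\lambda=\langle t,\lambda\rangle s$. An admissible drift exists only for $\lambda=0$.

**3. Case (II) contains more than mixtures of stationary Poisson systems.** Let
$$\xi(t)=(B(t)-|t|/2+t,\ t),\qquad V=\mathbb R\times\{0\},\qquad\lambda=(1,0).$$
Then $\xi$ has type $(V,\lambda)$, with $\kappa(t)=t$ and $a(t)=(0,t)$. Let $U$ be uniform on $[0,1]$, and put
$$\nu=\sum_{j\in\mathbb Z}e^{j+U}\delta_{(0,j+U)}.$$
Then $\theta_t\nu\overset d=\nu$ for all $t$, so the Cox system is stationary. No realisation of $\nu$ is invariant under all $\theta_t$.

**4. Two-sided time is essential.** On the half-line $t\ge0$, the motion $B(t)-t/2$ preserves the intensity $(1+e^{-x})\,dx$, a mixture of the kind given by Deny's theorem [3]. Theorem 1 excludes this pair on $\mathbb R$. Negative times enter its proof in Lemma 8, where they force $\pi S\pi$ to be constant.
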